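\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\rk}{rk}

\title{A Converse to the Bracketing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchard, Cohen and Kontorovich (COLT 2024) asked whether uniform convergence of a correlated binomial process is always explained by a cover with small events. Their sufficient condition extends the classical bracketing theorem, whose converse is false for a fixed distribution. We show that the converse becomes true, for every countable function class with an integrable envelope, once a bracket may be indexed by a bounded number of sample points. The result is exact: the limit of the expected uniform deviation equals the infimal error of such covers, whether or not this limit is zero. For binomial processes, the optimal number of points is an explicit recursive rank, which we bound linearly by the VC entropy and by the Rademacher complexity. In particular, a class of VC dimension $v$ needs $O(v\log(1/\eps))$ points under every distribution, although its ordinary bracketing numbers admit no such uniform bound. The same argument gives a container theorem for arbitrary hypergraphs, with fingerprints proportional in size to the independence number of a random subset. Finally, we show that events fixed in advance cannot replace the sample points.
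\end{abstract}

\section{Introduction}

\citet{CohenK23} studied the following question. Let $\mu$ be a distribution on $\{0,1\}^\N$ with mean $p$, and let $\hat p$ be the average of $n$ independent draws from $\mu$. How does
\[
\Delta_n:=\E\sup_{j\in\N}|\hat p_j-p_j|
\]
depend on $\mu$? For product measures with $\frac12\ge p_j\downarrow0$, they proved that $\Delta_n\to0$ exactly when $\sup_j\log(j+1)/\log(1/p_j)<\infty$, and \citet{BV24} determined the order of $\Delta_n$. \citet{BCK24} allowed dependent coordinates. They found that covariances do not decide convergence, proposed a sufficient condition (SC) that covers the disagreements between coordinates by small events, and asked whether it is necessary.

Behind this question is an old gap in empirical process theory. Let $\F$ be a class of functions on a probability space $(\Omega,P)$. The bracketing theorem \citep{Blum55,DeHardt71} says that the law of large numbers holds uniformly on $\F$ if, for each $\eps>0$, finitely many brackets $\{f:L\le f\le U\}$ with $P(U-L)\le\eps$ cover $\F$. For separable, uniformly bounded classes, \citet{vH13} proved the converse when uniform convergence is assumed under \emph{all} distributions. For a single distribution the converse is false. Independent coordinates with $p_j=1/(j+1)$ satisfy $\Delta_n\to0$. Yet in any finite cover, some bracket contains coordinates with $\sum p_j=\infty$, and the Borel--Cantelli lemma forces its upper function to be at least $1$ almost surely.

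Necessary and sufficient conditions of other kinds are known. \citet{VC71,VC81} use the entropy of the class restricted to a random sample, and \citet{Tal87} uses the shattering of random tuples. At a fixed sample size, the expected supremum splits, up to constants, into a chaining term and a positive process \citep{BM22,Tal21}. The upper tail of a positive process has a small cover in the space of samples \citep{PP24}. None of these results produces what the bracketing theorem and (SC) ask for, namely a pointwise cover of the functions themselves.

\paragraph{Our contributions.}
We show that such a cover always exists if each bracket is allowed to depend on a few points, called a fingerprint. The number of points depends on the accuracy and does not grow with the sample. Theorem~\ref{thm:main} converts \emph{any} bound on the expected supremum into a cover of this kind, with an arbitrarily small additive loss. It follows that these covers compute the limit of the expected supremum exactly. For binary classes, Theorem~\ref{thm:rank} identifies and bounds the optimal fingerprint size, and Theorem~\ref{thm:rates} shows that this size also governs the rate of convergence. Theorem~\ref{thm:containers} is the counterpart for hypergraphs. Proposition~\ref{prop:SC} shows that one-point fingerprints already reach beyond (SC).

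Fingerprints come from the container method \citep{KW82,BMS15,ST15}, and our update rule follows the mistake-driven scheme of \citet{Lit88}. Two works are especially close to ours. \citet{CS24} construct hypergraph containers from the hard-core model. \citet{GHMS23} predict with abstention in VC classes by tracking the probability that a random tuple is shattered. We instead track the expected supremum itself, a device also used in online learning \citep{RSS12} and in prophet inequalities \citep{Rub16}. Our main step is to observe that one leave-one-out inequality for this quantity controls the width of every bracket, with constant one.

\paragraph{Notation.}
Throughout, $\F$ is a nonempty countable class of measurable real functions on $(\Omega,P)$, and $|f|\le F$ for all $f\in\F$, where $F$ is finite and $PF<\infty$. Here $Pf=\int f\,\mathrm dP$. We write $X^{(1)},X^{(2)},\ldots$ for independent draws and $P_n$ for the empirical measure, and we set
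\[
D_n:=\E\sup_{f\in\F}(P_nf-Pf).
\]
Absolute deviations are obtained by passing to $\F\cup(-\F)$. In particular, $D_n=\Delta_n$ for $P=\mu$ and $\F=\{x\mapsto\pm x_j:j\in\N\}$.

Conversely, a countable class of binary functions $f_j$ defines a binomial process through the law of $(f_j(X))_j$. For a binomial process, the VC entropy and the Rademacher complexity are
\[
H_n:=\E\log_2\bigl|\{(X^{(1)}_j,\ldots,X^{(n)}_j):j\in\N\}\bigr|,
\qquad
R_n:=\E\sup_{j\in\N}\sum_{i=1}^n\eta_i(2X^{(i)}_j-1),
\]
where the $\eta_i$ are independent uniform signs. Standard symmetrization gives
\begin{equation}\label{eq:sym}
R_n\le4n\Delta_n+\sqrt n,\qquad n\Delta_n\le2R_n+\sqrt n.
\end{equation}
If $\sigma$ is a finite sequence of points, $\sigma x$ is $\sigma$ followed by $x$. The relation $a\lesssim b$ means $a\le Cb$ with $C$ universal.

\section{Main results}

We first describe the covers. It suffices to define their upper halves.

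\begin{definition}\label{def:scheme}
An \emph{envelope scheme} consists of a partition of $\F$ into finitely many cells $\F_1,\ldots,\F_N$ and a function $U_{a,\sigma}$ on $\Omega$ for each $a\le N$ and each finite sequence $\sigma$ of points. We require that $|U_{a,\sigma}|\le F$ and that $U_{a,\sigma}(x)$ be jointly measurable in $(\sigma,x)$. A sequence $\sigma=(x^1,\ldots,x^r)$, possibly empty, is a \emph{fingerprint} of $f\in\F_a$ if
\[
f(x^i)>U_{a,(x^1,\ldots,x^{i-1})}(x^i),\qquad i=1,\ldots,r.
\]
The scheme has \emph{size} $k$ and \emph{excess} $w$ if, for all $a$ and $f\in\F_a$, every fingerprint $\sigma$ of $f$ has length at most $k$ and satisfies $PU_{a,\sigma}\le Pf+w$.
\end{definition}

Thus the envelope is revised whenever a point violates it, and at most $k$ revisions occur, however the points are chosen. Taking a longest fingerprint inside a given set yields the covering property:
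\begin{equation}\label{eq:cover}
\begin{gathered}
\text{for all $f\in\F_a$ and $S\subset\Omega$, some sequence $\sigma$ of at most $k$ points of $S$ satisfies}\\
f\le U_{a,\sigma}\text{ on }S\qquad\text{and}\qquad PU_{a,\sigma}\le Pf+w.
\end{gathered}
\end{equation}
A scheme of size $0$ is an ordinary finite family of upper brackets.

\begin{theorem}[Converse to the bracketing theorem]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For every $n\ge1$ and $\delta>0$, there is an envelope scheme with at most $1+2PF/\delta$ cells, size $\lfloor nD_n/\delta\rfloor$ and excess $D_n+2\delta$.
\item[(b)] If a scheme with $N$ cells satisfies \eqref{eq:cover}, then for all $m\ge1$ and $M>0$,
\[
D_m\le w+2P(F-M)_++M\left(\frac{2k}{m}+\sqrt{\frac{2\log N+2k\log(m+1)}{m}}\right).
\]
\item[(c)] Consequently,
\[
\lim_{n\to\infty}D_n=\inf\{w:\text{some envelope scheme of finite size has excess }w\}.
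\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:main}, and its idea is as follows. We keep the subclass of functions that share the current fingerprint, and we measure it by its expected supremum on a fresh sample. The envelope at $x$ is the highest level that we can require at $x$ while lowering this expected supremum by at most $\delta$. Each violation therefore lowers it by at least $\delta$, which bounds the size. On the other hand, a high envelope would make one additional sample point raise the expected supremum substantially, which a leave-one-out argument forbids.

\begin{corollary}\label{cor:GC}
We have $\E\sup_{f\in\F}|P_nf-Pf|\to0$ if and only if, for every $\eps>0$, the class $\F\cup(-\F)$ has an envelope scheme of finite size and excess $\eps$. For any distribution $\mu$ on $\{0,1\}^\N$, the limit of $\Delta_n$ is the infimal excess of finite-size schemes for $\{x\mapsto\pm x_j\}$.
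\end{corollary}

Taking $S=\Omega$ in \eqref{eq:cover} places each $f$ in a bracket of width $2\eps$ at every point of $\Omega$. The substance of the corollary is that, on any subset $S$, the points indexing a valid bracket can be found in $S$ itself.

For binary classes the cells can be dropped, and the optimal size has an explicit description. A point $x\in\{0,1\}^\N$ splits a set of coordinates $V\subset\N$ into two halves $V_{x,y}:=\{j\in V:x_j=y\}$, $y\in\{0,1\}$.

\begin{definition}
Fix $\eps\ge0$. We declare $\rk_\eps(V)\ge0$ if $V\ne\emptyset$, and recursively
\[
\rk_\eps(V)\ge r+1\quad\Longleftrightarrow\quad
\mu\{x:\rk_\eps(V_{x,0})\ge r\text{ and }\rk_\eps(V_{x,1})\ge r\}>\eps.
\]
The \emph{rank} $\rk_\eps(V)$ is the supremum of the $r$ that qualify, and $\rk_\eps(\emptyset)=-1$. We abbreviate $\rk_\eps:=\rk_\eps(\N)$.
\end{definition}

This is the recursion for the dimension of \citet{Lit88}, with one splitting point replaced by a set of splitting points of measure greater than $\eps$. For a pair, $\rk_\eps(\{i,j\})\ge1$ means $\P(X_i\ne X_j)>\eps$. The first level of the recursion thus contains the metric used by \citet{BCK24}.

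A \emph{bracket scheme} is a jointly measurable family of maps $h_\sigma:\{0,1\}^\N\to\{0,1,\star\}$, indexed by finite sequences of points. We view $h_\sigma$ as the bracket that leaves the value free exactly where $h_\sigma=\star$. The sequence $(x^1,\ldots,x^r)$ is a fingerprint of the coordinate $j$ if $h_{(x^1,\ldots,x^{i-1})}(x^i)=1-x^i_j$ for all $i\le r$. The scheme has \emph{size} $k$ if no fingerprint is longer than $k$, and \emph{width} $\eps$ if $\mu(h_\sigma=\star)\le\eps$ for every $\sigma$.

\begin{theorem}[The optimal fingerprint size]\label{thm:rank}
Let $\mu$ be any distribution on $\{0,1\}^\N$.
\begin{enumerate}
\item[(a)] The least size of a bracket scheme of width $\eps$ is $\rk_\eps$.
\item[(b)] Let $n\ge1$, $\theta\in(0,1)$ and $M\in\{H_n,R_n\}$. If $\eps\ge\frac{M}{(1-\theta)n}$, then $\rk_\eps\le M/\theta$.
\item[(c)] We have $\displaystyle\lim_{n\to\infty}\frac{H_n}{n}=\lim_{n\to\infty}\frac{R_n}{n}=\inf\{\eps\ge0:\rk_\eps<\infty\}$.
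\end{enumerate}
In particular, $\Delta_n\to0$ if and only if $\rk_\eps<\infty$ for every $\eps>0$.
\end{theorem}

We prove this in Section~\ref{sec:rank}. Part (b) is a minoration in the spirit of Sudakov's, with brackets in place of balls. It has no analogue for ordinary brackets: there is a class of VC dimension two whose bracketing numbers, at a fixed small width, are unbounded over distributions \citep[Proposition 1.7]{vH13}.

\begin{corollary}\label{cor:VC}
Suppose that the coordinates have VC dimension at most $v\ge1$ on a set of full measure. Then $\rk_\eps\lesssim v\log(2/\eps)$ for all $\eps\in(0,1]$. This order is optimal for $\eps\le\frac1{12}$.
\end{corollary}

As an application, consider the injection model of \citet{GHMS23} with known $\mu$. In each of $T\ge v$ rounds, an adversary chooses either to let a fresh point be drawn from $\mu$ or to inject a point of its own. The learner predicts the value of an unknown concept at that point or abstains, and then sees the true value. It pays for every mistake, and for every abstention on a point that was not injected. Predicting with a scheme of width $v/T$, and appending each mistake to the fingerprint, gives $O(v\log(2T/v))$ mistakes and at most $v$ paid abstentions in expectation. This improves their bound of $O(v^2\log T)$ mistakes.

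The ranks also control the speed of convergence, down to the scale $n^{-1/2}$. Put
\[
\Gamma_n:=1+\max_{m\le n}\sqrt m\,\Delta_m,\qquad
K_n:=1+\sup_{0<\eps\le1}\min\bigl\{\sqrt{\eps\rk_\eps},\ \eps\sqrt n\bigr\}.
\]

\begin{theorem}\label{thm:rates}
For every $\mu$ and $n\ge1$, we have $K_n\lesssim\Gamma_n\lesssim K_n\log^{3/2}(en)$. Moreover, for every $\alpha\ge1$,
\[
\Delta_n\le n^{-1/(1+\alpha)+o(1)}\ \text{ as }n\to\infty
\quad\Longleftrightarrow\quad
\rk_\eps\le\eps^{-\alpha+o(1)}\ \text{ as }\eps\to0.
\]
\end{theorem}

The proof appears in Section~\ref{sec:rates}. The exponent $1/(1+\alpha)$ is the one that classical bracketing entropy of order $\eps^{-\alpha}$ yields as an upper bound. With fingerprints, the implication can be reversed.

We next state the version for a hypergraph on a finite vertex set $V$, with nonempty edges of arbitrary sizes. A set is independent if it contains no edge. For $C\subset V$, let $C_p$ keep each vertex of $C$ independently with probability $p$, and let $\alpha_p(C)$ be the expected size of the largest independent subset of $C_p$.

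\begin{theorem}[Containers from expectations]\label{thm:containers}
For every hypergraph and all $p,\eps\in(0,1)$, there is a map $S\mapsto C(S)\subset V$ with the following property. Every independent set $I$ has a subset $S$ with $S\subset I\subset C(S)$ and
\[
|S|\le\frac{\alpha_p(V)}{\eps(1-p)},\qquad
\alpha_p(C(S))\ge(1-\eps)\,p\,|C(S)|.
\]
In particular, $|C(S)|\le\alpha_p(V)/((1-\eps)p)$.
\end{theorem}

Section~\ref{sec:containers} contains the proof. Containers are commonly used to bound $\alpha_p(V)$, and the theorem shows that every such bound, however it was obtained, produces containers in return. The nearest earlier statement is Theorem~B of \citet{CS24}. For $p\le\delta<1$, it gives fingerprints of size $p|V|/\delta$ and containers $C$ such that $S\cup C_p$ is independent with probability at least $(1-p)^{\delta|C\setminus S|}$. The two results are close when $\alpha_p(V)$ is comparable to $p|V|$. Ours gives shorter fingerprints when $\alpha_p(V)\ll p|V|$.

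Finally, we return to the condition of \citet{BCK24}. Besides total boundedness, (SC) requires an integer $K$ such that, for every $\eps>0$, there are a finite set $J\subset\N$ and events $E_1,E_2,\ldots$ with three properties:
\begin{itemize}
\item $\P(E_k)\le\eps$ for all $k$;
\item for some $T>0$, $\P(E_k)\le(k+1)^{-1/T}$ for all $k$;
\item for each $i\in\N$, there is $j\in J$ such that at most $K$ of the events cover $\{X_i\ne X_j\}$.
\end{itemize}

\begin{proposition}\label{prop:SC}
There is a binomial process that violates (SC) but has envelope schemes of size $1$ with arbitrarily small excess. In particular, it satisfies $\Delta_n\to0$.
\end{proposition}

The example is constructed in Section~\ref{sec:SC}.

\paragraph{Open problem.}
We do not determine the best power of the logarithm in Theorem~\ref{thm:rates}. What is it?

\paragraph{Open problem.}
Our schemes depend on $P$ and require the evaluation of expected suprema. For which classes can they be computed efficiently from samples?

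\section{Proof of Theorem~\ref{thm:main} (Converse to the bracketing theorem)}\label{sec:main}

\paragraph{The potential.}
For nonempty $\V\subset\F$, let
\[
\phi_n(\V):=\E\sup_{f\in\V}\sum_{i=1}^n\bigl(f(X^{(i)})-Pf\bigr),
\]
and let $\phi_n(\emptyset)=-\infty$. This functional is monotone in $\V$ and lies in $[0,nD_n]$ when $\V\ne\emptyset$. By monotone convergence, it is continuous along increasing unions. A sum of $n+1$ terms equals $1/n$ times the total of its $n+1$ leave-one-out sums. Taking suprema and expectations gives
\begin{equation}\label{eq:loo}
\phi_{n+1}(\V)\le\Bigl(1+\frac1n\Bigr)\phi_n(\V).
\end{equation}
In particular, $D_n$ is nonincreasing, so its limit exists.

Fix $n$ and $\delta$. For nonempty $\V$, put $\V_{x,t}:=\{f\in\V:f(x)\ge t\}$ and
\begin{align*}
U_\V(x)&:=\sup\{t\in\mathbb Q:\phi_n(\V_{x,t})\ge\phi_n(\V)-\delta\},\\
\V_x&:=\{f\in\V:f(x)>U_\V(x)\}.
\end{align*}
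Since $\V_{x,t}=\V$ for $t\le-F(x)$ and $\V_{x,t}=\emptyset$ for $t>F(x)$, we have $|U_\V|\le F$. For $\V=\emptyset$, set $U_\V=F$ and $\V_x=\emptyset$.

To check measurability, identify $\V$ with a point of $\{0,1\}^\F$. Then $\phi_n$ is a pointwise limit of functions of finitely many coordinates, so it is Borel. As the supremum defining $U_\V$ is countable, both $U_\V(x)$ and $\V_x$ are jointly measurable in $(\V,x)$.

\begin{lemma}\label{lem:key}
Let $\V\ne\emptyset$ and $b=\sup_{f\in\V}Pf$. Then
\[
\phi_n(\V_x)\le\phi_n(\V)-\delta\quad\text{for every }x\in\Omega,
\qquad\text{and}\qquad
PU_\V\le b+\delta+\frac{\phi_n(\V)}{n}.
\]
\end{lemma}

\begin{proof}
Choose rationals $t_l>U_\V(x)$ that decrease to $U_\V(x)$. The classes $\V_{x,t_l}$ increase to $\V_x$, and each has potential less than $\phi_n(\V)-\delta$. Continuity along increasing unions gives the first claim.

For the second claim, adjoin the point $x$ to the sample and define
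\[
\phi^x:=\E\sup_{f\in\V}\left[\sum_{i=1}^n\bigl(f(X^{(i)})-Pf\bigr)+f(x)-Pf\right].
\]
Let $t$ be a rational with $\phi_n(\V_{x,t})\ge\phi_n(\V)-\delta$. On $\V_{x,t}$ we have $f(x)-Pf\ge t-b$. Restricting the supremum to this subclass shows that
\[
\phi^x\ge\phi_n(\V_{x,t})+t-b\ge\phi_n(\V)-\delta+t-b.
\]
Taking the supremum over such $t$, we obtain
\[
U_\V(x)\le b+\delta+\phi^x-\phi_n(\V).
\]
The $P$-integral of $\phi^x$ is $\phi_{n+1}(\V)$, so \eqref{eq:loo} finishes the proof.
\end{proof}

\paragraph{Constructing the scheme.}
The means $Pf$ lie in $[-PF,PF]$. Partition $\F$ into at most $1+2PF/\delta$ nonempty cells, in each of which the means differ by at most $\delta$. For each cell, define recursively
\[
\V_{a,\emptyset}:=\F_a,\qquad
\V_{a,\sigma x}:=(\V_{a,\sigma})_x,\qquad
U_{a,\sigma}:=U_{\V_{a,\sigma}}.
\]
By induction, $\sigma$ is a fingerprint of $f\in\F_a$ exactly when $f\in\V_{a,\sigma}$. Suppose that this holds and that $\sigma$ has length $r$. The first part of Lemma~\ref{lem:key} gives
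\[
0\le\phi_n(\V_{a,\sigma})\le nD_n-r\delta,
\]
so $r\le nD_n/\delta$. The second part, with $b\le Pf+\delta$, gives $PU_{a,\sigma}\le Pf+2\delta+D_n$. This proves (a).

\paragraph{From schemes to convergence.}
We use the standard union bound for compression schemes. Let $\mathbf i$ range over sequences of at most $k$ indices from $\{1,\ldots,m\}$. There are at most $(m+1)^k$ of them. Write $U_{a,\mathbf i}$ for the envelope indexed by the corresponding sample points. Applying \eqref{eq:cover} with $S$ equal to the sample gives
\[
\sup_{f\in\F}(P_mf-Pf)\le w+\max_{a,\mathbf i}\,(P_m-P)U_{a,\mathbf i}.
\]
Let $\bar U_{a,\mathbf i}$ be the envelope clipped to $[-M,M]$. Clipping changes each envelope by at most $(F-M)_+$, and so changes the expected maximum by at most $2P(F-M)_+$.

Now fix $(a,\mathbf i)$ and condition on the points indexed by $\mathbf i$. They contribute at most $2Mk$ to $m(P_m-P)\bar U_{a,\mathbf i}$. The other terms are conditionally independent and centered, and each has range at most $2M$. By Hoeffding's lemma,
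\[
\E\exp\bigl(tm(P_m-P)\bar U_{a,\mathbf i}\bigr)\le\exp\bigl(2Mkt+t^2M^2m/2\bigr),\qquad t>0.
\]
Summing over $(a,\mathbf i)$, applying Jensen's inequality and optimizing $t$, we get
\[
\E\max_{a,\mathbf i}\,m(P_m-P)\bar U_{a,\mathbf i}\le2Mk+M\sqrt{2m\log\bigl(N(m+1)^k\bigr)}.
\]
This proves (b).

\paragraph{The limit.}
By (a), the infimum in (c) is at most $D_n+2\delta$ for all $n$ and $\delta$. Letting $m\to\infty$ and then $M\to\infty$ in (b) shows that $\lim_mD_m\le w$ for every scheme of finite size and excess $w$. This proves (c), and Corollary~\ref{cor:GC} is its application to $\F\cup(-\F)$.\qed

\section{Proof of Theorem~\ref{thm:rank} (The optimal fingerprint size)}\label{sec:rank}

Identify subsets of $\N$ with points of $\{0,1\}^\N$. By induction and Fubini's theorem, the families $\{V:\rk_\eps(V)\ge r\}$ are Borel, and they decrease in both $r$ and $\eps$. The rank is therefore well defined, measurable and nonincreasing in $\eps$.

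\paragraph{Ranks and schemes.}
Suppose that $\rk_\eps$ is finite. We attach a set of coordinates $V_\sigma$ to each sequence, starting with $V_\emptyset=\N$. If $V_\sigma$ is empty, we take $h_\sigma\equiv0$. Otherwise let $r=\rk_\eps(V_\sigma)$, and put $h_\sigma(x)=\star$ when both halves of $V_\sigma$ have rank at least $r$. These points have measure at most $\eps$, because the rank of $V_\sigma$ is less than $r+1$.

At any other point, let $h_\sigma(x)$ be the smallest $y$ for which $(V_\sigma)_{x,1-y}$ has rank less than $r$, and let $V_{\sigma x}$ be that half. In all remaining cases put $V_{\sigma x}=\emptyset$. If $\sigma$ is a fingerprint of $j$, then $j\in V_\sigma$, so $\rk_\eps(V_\sigma)\ge0$. Since the rank drops at each step, this scheme has size $\rk_\eps$.

Conversely, take any scheme of width $\eps$. Suppose that $\rk_\eps(V)\ge r+1$ and that $\sigma$ is a fingerprint of every $j\in V$. The points whose two halves have rank at least $r$ have measure greater than $\eps$. One of them, say $x$, therefore has $h_\sigma(x)\ne\star$. Then $\sigma x$ is a fingerprint of every coordinate in $V_{x,1-h_\sigma(x)}$, a set of rank at least $r$. Starting from $V=\N$, this produces a fingerprint of length $r$ for every integer $r\le\rk_\eps$. Part (a) follows.

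\paragraph{Bounding the rank.}
For nonempty $V$, let $\psi_n(V)$ be the quantity chosen as $M$, either the VC entropy or the Rademacher complexity, computed with the coordinates in $V$ only. Then $0\le\psi_n(V)\le M$. Let $\psi^x_n(V)$ be the same quantity with the point $x$ adjoined to the sample, with a fresh sign in the Rademacher case. In both cases,
\begin{align}
\psi_n^x(V)&\ge\psi_n(V),\label{eq:p1}\\
\psi_n^x(V)&\ge1+\tfrac12\bigl(\psi_n(V_{x,0})+\psi_n(V_{x,1})\bigr)\quad\text{if both halves are nonempty},\label{eq:p2}\\
\int\psi^x_n(V)\,\mathrm d\mu(x)&=\psi_{n+1}(V)\le\bigl(1+\tfrac1n\bigr)\psi_n(V).\label{eq:p3}
\end{align}

For the Rademacher complexity, \eqref{eq:p1} is Jensen's inequality. For \eqref{eq:p2}, restrict the supremum to $V_{x,1}$ when the new sign is $+1$ and to $V_{x,0}$ when it is $-1$. The proof of \eqref{eq:p3} is that of \eqref{eq:loo}.

For the entropy, \eqref{eq:p1} is immediate. The number of patterns on the enlarged sample is the sum of the numbers of patterns of the two halves on the original sample. So \eqref{eq:p2} follows from $s+t\ge2\sqrt{st}$. Finally, \eqref{eq:p3} follows from the inequality of \citet{LW49}: if $Q\subset\{0,1\}^{n+1}$ and $Q_l$ is its projection omitting position $l$, then $|Q|^n\le\prod_l|Q_l|$.

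Let $B(V)$ be the set of points $x$ for which both halves are nonempty and have potential at least $\psi_n(V)-\theta$. By \eqref{eq:p1}--\eqref{eq:p3},
\[
(1-\theta)\,\mu(B(V))\le\psi_{n+1}(V)-\psi_n(V)\le M/n.
\]
Hence $\mu(B(V))\le\eps$.

We now show by induction that $\rk_\eps(V)\ge r$ implies $\psi_n(V)\ge\theta r$. The case $r=0$ is clear. If $\rk_\eps(V)\ge r+1$, there is a point outside $B(V)$ whose two halves have rank at least $r$. One of these halves has potential less than $\psi_n(V)-\theta$, and by induction that potential is at least $\theta r$. Thus $\psi_n(V)\ge\theta(r+1)$. Taking $V=\N$ proves (b).

\paragraph{Identifying the limit.}
The following lemma will also be used in the next section.

\begin{lemma}\label{lem:count}
Fix a bracket scheme of size $k$ and width $\eps$. The first $n$ sample points determine a set $G\subset\{-1,0,1\}^n$ and a number $A$ with the following properties. First, $|G|\le(n+1)^k$, and each member of $G$ has at most $A$ zero entries. Second, for each $j$, the vector $(2X_j^{(i)}-1)_{i\le n}$ agrees with some member of $G$ wherever that member is nonzero. Third,
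\[
\E A\le k+\frac{e^t-1}{t}\,n\eps+\frac kt\log(n+1),\qquad t>0.
\]
\end{lemma}

\begin{proof}
For each sequence of at most $k$ sample indices, evaluate the corresponding $h_\sigma$ on the sample, and encode $0,\star,1$ as $-1,0,1$. Let $G$ be the set of resulting vectors, and let $A$ be their largest number of zeros. A longest fingerprint of $j$ made of sample points supplies the required member of $G$.

Condition on the points in one fixed index sequence. The number of zeros is then at most $k$ plus a sum of at most $n$ independent indicators, each with mean at most $\eps$. Therefore
\[
\E e^{tA}\le(n+1)^k\exp\bigl(tk+(e^t-1)n\eps\bigr),
\]
and Jensen's inequality gives the bound.
\end{proof}

Let $\eps^*=\inf\{\eps:\rk_\eps<\infty\}$. Letting $\theta\to0$ in (b) gives $\eps^*\le\min\{H_n,R_n\}/n$ for every $n$. For the other direction, suppose that $k=\rk_\eps$ is finite. Recall the maximal inequality
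\begin{equation}\label{eq:max}
\E\max_{g\in G}\langle\eta,g\rangle\le\max_{g\in G}\|g\|_2\sqrt{2\log|G|}
\end{equation}
for a fixed finite set $G$. Together with Lemma~\ref{lem:count}, it yields
\[
H_n\le k\log_2(n+1)+\E A,\qquad R_n\le\sqrt{2nk\log(n+1)}+\E A.
\]
Divide by $n$, let $n\to\infty$ and then let $t\to0$. Both upper limits are at most $\eps$, which proves (c). The last assertion of the theorem follows from \eqref{eq:sym}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:VC}]
The lemma of \citet{Sauer72} gives $H_n\le v\log_2(en/v)$ for $n\ge v$. Take $n=\lceil Cv\eps^{-1}\log(2/\eps)\rceil$ with $C$ a large constant. Then $2H_n/n\le\eps$, and Theorem~\ref{thm:rank}(b) with $\theta=\frac12$ gives $\rk_\eps\le2H_n\lesssim v\log(2/\eps)$.

For optimality, divide $[0,1]$, with Lebesgue measure, into $v$ equal intervals. Consider the sets formed by one initial segment of each interval, with rational endpoints. This class has VC dimension $v$. Given a scheme of width $\eps$, we build a fingerprint while keeping, for each of the $v$ endpoints, an open interval of possible values. Initially these intervals have length $1/v$.

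While at least $v/2$ of the intervals are longer than $6\eps/v$, their middle thirds have total measure greater than $\eps$. The current bracket thus assigns a value to some point of a middle third. We append that point and impose the opposite value, which leaves at least a third of the interval. When the process stops, more than $v/2$ intervals have shrunk to length at most $6\eps/v$. The fingerprint therefore has length at least $\frac v2\log_3\frac1{6\eps}$.
\end{proof}

\section{Bounds on the rate of convergence with ranks}\label{sec:rates}

This section proves Theorem~\ref{thm:rates}.

\paragraph{Lower bound.}
Fix $\eps\in(0,1]$ with $k=\rk_\eps\ge1$, possibly infinite, and let $m=\min\{n,\lfloor k/\eps\rfloor\}$. If $R_m<m\eps/2$, then Theorem~\ref{thm:rank}(b) with $\theta=\frac12$ gives $k\le2R_m<m\eps\le k$, which is impossible. Since $m\ge\frac12\min\{n,k/\eps\}$, it follows that
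\[
\frac{R_m}{\sqrt m}\ge\frac{\eps\sqrt m}{2}\ge\frac1{2\sqrt2}\min\{\eps\sqrt n,\sqrt{\eps k}\}.
\]
By \eqref{eq:sym}, the left side is at most $4\Gamma_n$. Hence $K_n\lesssim\Gamma_n$.

\paragraph{Upper bound.}
Write $K=K_n$ and $\lambda=\log(en)$. We claim that
\begin{equation}\label{eq:chain}
R_n\le15K\sqrt n\,\lambda^{3/2}.
\end{equation}
If $K\sqrt{\lambda/n}>1$, this follows from $R_n\le n$. Otherwise let $L$ be the largest integer with $2^{-L}\ge K\sqrt{\lambda/n}$, so that $0\le L\le\lambda$. For $0\le\ell\le L$, put $\eps_\ell=2^{-\ell}$ and $k_\ell=\rk_{\eps_\ell}$. Because $\eps_\ell\sqrt n\ge K$, the definition of $K$ forces $\eps_\ell k_\ell\le K^2$. In particular, $k_\ell\lambda\le n\eps_\ell$.

Apply Lemma~\ref{lem:count} to an optimal scheme at each level, using $h_\sigma\equiv\star$ at level $0$. With $t=1$, it gives $\E A_\ell\le4n\eps_\ell$. Let $g_\ell(j)$ be the vector assigned to the coordinate $j$ at level $\ell$, so that $g_0(j)=0$. Two consecutive vectors agree wherever both are nonzero, and therefore
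\[
\|g_\ell(j)-g_{\ell-1}(j)\|_2^2\le A_\ell+A_{\ell-1}.
\]
As $j$ varies, this difference takes at most $(n+1)^{2k_\ell}$ values. Also, $g_L(j)$ is within $\ell_1$ distance $A_L$ of $(2X_j^{(i)}-1)_{i\le n}$. Applying \eqref{eq:max} at each level conditionally on the sample, and then Jensen's inequality, we get
\[
R_n\le\E A_L+\sum_{\ell=1}^L\sqrt{4k_\ell\lambda\,\E(A_\ell+A_{\ell-1})}
\le8K\sqrt{n\lambda}+7LK\sqrt{n\lambda}.
\]
This proves \eqref{eq:chain}. Using it for every $m\le n$, together with \eqref{eq:sym} and $K_m\le K_n$, gives $\Gamma_n\lesssim K_n\lambda^{3/2}$.

\paragraph{Polynomial rates.}
Fix $\beta>\alpha$. If $\rk_\eps=O(\eps^{-\beta})$, then $K_n=O(n^{1/2-1/(1+\beta)})$, and the upper bound gives $\Delta_n\le n^{-1/(1+\beta)+o(1)}$. Conversely, if $\Delta_n\le n^{-1/(1+\alpha)+o(1)}$, then \eqref{eq:sym} and $\alpha\ge1$ give $R_n\le n^{\alpha/(1+\alpha)+o(1)}$. For small $\eps$, the choice $n=\lceil\eps^{-(1+\beta)}\rceil$ then satisfies $2R_n/n\le\eps$. Theorem~\ref{thm:rank}(b) yields $\rk_\eps\le n\eps=O(\eps^{-\beta})$. Letting $\beta\downarrow\alpha$ proves both implications.\qed

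\section{Proof of Theorem~\ref{thm:containers} (Containers from expectations)}\label{sec:containers}

Let $W=V_p$ and $\theta=\eps(1-p)$. For an independent set $S$ and $Y\subset V$, define
\[
Z_S(Y):=\max\{|I\cap Y|:I\supset S\text{ independent}\},\qquad\phi(S):=\E Z_S(W).
\]
Then $0\le\phi(S)\le\phi(\emptyset)=\alpha_p(V)$. The container is
\[
C(S):=\{u\in V:S\cup\{u\}\text{ is independent and }\phi(S\cup\{u\})\ge\phi(S)-\theta\}.
\]

\paragraph{Choosing the fingerprint.}
Given an independent set $I$, choose $S\subset I$ minimizing $\phi(S)+\theta|S|$. Comparison with $\emptyset$ gives $\theta|S|\le\alpha_p(V)$. Comparison with $S\cup\{u\}$, for each $u\in I$, gives $I\subset C(S)$.

\paragraph{Bounding the container.}
Fix $u\in C(S)$ and let $d_u=\E[Z_S(W\cup\{u\})-Z_S(W\setminus\{u\})]$. Conditioning on whether $u\in W$, we find
\begin{align*}
\phi(S)+(1-p)d_u&=\E Z_S(W\cup\{u\})\ge\E Z_{S\cup\{u\}}(W\cup\{u\})\\
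&=\phi(S\cup\{u\})+1-p\ge\phi(S)-\theta+1-p.
\end{align*}
Thus $d_u\ge1-\eps$.

Let $I^*$ attain $Z_S(W)$. The difference $Z_S(W)-Z_S(W\setminus\{u\})$ is $0$ or $1$, and it can be $1$ only if $u\in I^*\cap W$. Hence $\P(u\in I^*\cap W)\ge pd_u\ge(1-\eps)p$. The set $I^*\cap W\cap C(S)$ is independent, so summing over $u$ gives $\alpha_p(C(S))\ge(1-\eps)p|C(S)|$. The last assertion follows from $\alpha_p(C(S))\le\alpha_p(V)$.\qed

\section{On the necessity of fingerprints}\label{sec:SC}

We prove Proposition~\ref{prop:SC}. The example uses the fact that two rows of a symmetric matrix must agree in one entry, although a single row of a random symmetric matrix is uniformly distributed. Write $[m]=\{1,\ldots,m\}$.

\paragraph{Construction of the example.}
For $m\ge1$, let $q=2^m$ and let $\omega_m=(u,z)$ be uniform on $[m]\times[q]^m$, independently over $m$. Block $m$ has one coordinate for each symmetric matrix $B\in[q]^{m\times m}$. This coordinate is the indicator of the event
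\[
C_B:=\{\omega_m=(u,B_u)\text{ for some }u\in[m]\},
\]
where $B_u$ is row $u$ of $B$. Its mean is $q^{-m}\le2^{-m}$. Let $\mu$ be the joint law of all these coordinates. We work on the space $\Omega$ of sequences $(\omega_m)_m$.

\paragraph{A scheme of size one.}
Suppose that $(u,z)$ and $(u',z')$ both belong to some $C_B$. If $u\ne u'$, symmetry forces $z'_u=z_{u'}$, and if $u=u'$, then $z'=z$. For fixed $(u,z)$, a uniform $(u',z')$ meets this requirement with probability at most $2^{-m}$.

Fix $m_0$. Each signed coordinate $f$ from the first $m_0$ blocks forms its own cell, with envelope $f$. The negatives of all later coordinates form one cell, with envelope $0$. The later coordinates themselves form the last cell, with initial envelope $0$. After one point $\omega$, the envelope of this cell becomes the indicator of the union of all later events $C_B$ that contain $\omega$. This union has probability at most $\sum_{m>m_0}2^{-m}=2^{-m_0}$, and no second violation can occur. The scheme thus has size $1$ and excess $2^{-m_0}$. By Corollary~\ref{cor:GC}, $\Delta_n\to0$.

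\paragraph{Failure of (SC).}
Suppose that (SC) holds with constant $K$. Put $c=1/(2K)$, and take the set $J$ and the events $E_k$ for $\eps=c/(2e)$. Let $m$ be so large that block $m$ contains no element of $J$. For $j\in J$ and any matrix $B$ in this block, independence gives $\P(X_j=0\mid C_B)\ge\frac12$. So $K$ of the events cover at least half of $C_B$, and
\begin{equation}\label{eq:hit}
\text{for every $B$ in block $m$, there is $k$ with }\P(E_k\mid C_B)\ge c.
\end{equation}

Now choose the symmetric matrix $B$ uniformly at random, and fix an event $E$ with $0<\P(E)\le\eps$. Define $y(u,z)=\P(E\mid\omega_m=(u,z))$ and $Y_u=y(u,B_u)\in[0,1]$. Then
\[
\P(E\mid C_B)=\frac1m\sum_{u=1}^mY_u,\qquad\frac1m\sum_{u=1}^m\E_BY_u=\P(E).
\]
Each independent entry of $B$ affects at most two of the $Y_u$. For nonnegative functions $g_u$ of independent variables, with each variable used at most twice, the inequality of \citet{Finner92} states that $\E\prod_ug_u\le\prod_u(\E g_u^2)^{1/2}$. As in the read-$k$ tail bounds of \citet{GLSS15}, it follows that
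\[
\E_B\exp\Bigl(t\sum_uY_u\Bigr)\le\exp\Bigl(\frac m2(e^{2t}-1)\P(E)\Bigr),\qquad t>0.
\]
Taking $e^{2t}=c/\P(E)$ in Markov's inequality gives
\[
\P_B\bigl(\P(E\mid C_B)\ge c\bigr)\le\bigl(e\P(E)/c\bigr)^{cm/2}.
\]
This bound is also trivially true when $\P(E)=0$. Combining it with \eqref{eq:hit} and using $e\P(E_k)/c\le\frac12$, we obtain, for $cm/2\ge2T$,
\[
1\le\sum_{k\ge1}\bigl(e\P(E_k)/c\bigr)^{cm/2}
\le2^{2T-cm/2}\,(e/c)^{2T}\sum_{k\ge1}(k+1)^{-2}.
\]
The right side tends to $0$ as $m\to\infty$, a contradiction.\qed

\end{document}
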